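\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\title{Instability of stationary closed strings with arbitrary winding in five-dimensional rotating black hole spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study perturbations of stationary closed Nambu-Goto strings winding around a flat torus outside the five-dimensional Myers-Perry black hole with equal angular momenta. The frequencies are the roots of an explicit sextic polynomial. It is proven that every such string has an exponentially growing mode, for all winding numbers, all radii and all spins up to and including the extremal one. The instability persists in the full nonlinear Nambu-Goto equation.
\end{abstract}

\section{Introduction}
A five-dimensional Myers-Perry black hole~\cite{MP} has no stable circular orbits of test particles~\cite{FS}. Closed strings are better candidates for long-lived orbiting objects, since their tension can balance the centrifugal force even in flat space. The simplest stationary examples wind around a flat torus~\cite{BEI}. Igata and Ishihara~\cite{II1,II2} found such toroidal spirals around Myers-Perry black holes. They located them at local minima of an effective potential, and suggested that they could accumulate around the hole.

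The effective potential controls only perturbations that keep the symmetry along the string. Hasegawa and Ida~\cite{HI} examined all linear perturbations for winding numbers $(1,1)$ in the Schwarzschild spacetime, and proved that these strings are unstable. That instability is delicate: its growth rate decreases as $r^{-3}$, and it comes from a collision of two frequencies. One may therefore ask whether rotation of the black hole, or another choice of winding, removes it.

We show that neither does when the two angular momenta are equal in magnitude. Every stationary closed string on a flat torus outside the horizon is linearly unstable (Theorem~\ref{main}) and nonlinearly unstable (Theorem~\ref{nonlin}). No expansion in the spin or in the distance is made, and the string may rotate with or against the hole in either plane. The theorem of Ref.~\cite{HI} is the linear statement for zero spin and winding $(1,1)$. For general winding the dispersion relation is no longer a cubic in a squared frequency. We detect its nonreal roots by Newton's inequality instead of solving it.

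Section 2 reviews the perturbation equations. Section 3 brings them to a normal form in the Myers-Perry spacetime. Section 4 treats two reference cases. Section 5 proves the linear instability, Section 6 proves the nonlinear one, and Section 7 concludes.

\section{Review of linear perturbations of homogeneous strings}
Instead of the normal frame formalism of Guven~\cite{Guv} used in Ref.~\cite{HI}, we work in the conformal gauge, as is customary for circular strings in anti-de Sitter backgrounds~\cite{FT,ART,AM}. In null world sheet coordinates $\xi^1,\xi^2$, the Nambu-Goto equation consists of the Euler-Lagrange equation of $g(\partial_1X,\partial_2X)$ and the constraints $g(\partial_iX,\partial_iX)=0$.

Let the metric be the sum of a Lorentzian part $g_{IJ}(y)dx^Idx^J$ in three Killing coordinates and a Riemannian metric in two coordinates $y^A$. The surface $x=\ell_1\xi^1+\ell_2\xi^2$, $y={\rm const.}$, with independent vectors $\ell_1,\ell_2$, is a solution when
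\begin{equation}\label{bg}
g(\ell_i,\ell_i)=0,\qquad (\partial_Ag)(\ell_1,\ell_2)=0 .
\end{equation}
Take the $y^A$ orthonormal at the string, and put $\lambda_{iA}=\frac12(\partial_Ag)(\ell_i,\cdot)$. For a perturbation proportional to $e^{i(p\xi^1+q\xi^2)}$ with $\Pi=pq\ne0$, the equation for $x^I$ gives
$\Pi\, g_{IJ}\delta x^J=i(q\lambda_{1A}+p\lambda_{2A})_I\,\delta y^A$.

The covectors $\lambda_{1A}$ annihilate the null vector $\ell_2$. Their inner products therefore factorize, $\langle\lambda_{1A},\lambda_{1B}\rangle=\alpha_A\alpha_B$ with real $\alpha$. Likewise $\langle\lambda_{2A},\lambda_{2B}\rangle=\beta_A\beta_B$. The equation for $y^A$ becomes
\begin{equation}\label{pert}
\Big[\Pi+\rho-\frac{q^2\alpha\alpha^T+p^2\beta\beta^T}{\Pi}\Big]\delta y=0,
\end{equation}
where
\[
\rho_{AB}=\tfrac12(\partial_A\partial_Bg)(\ell_1,\ell_2)-\langle\lambda_{1A},\lambda_{2B}\rangle-\langle\lambda_{1B},\lambda_{2A}\rangle .
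\]
The field equation implies $\partial_2g(\partial_1X,\partial_1X)=\partial_1g(\partial_2X,\partial_2X)=0$, so the linearized constraints hold automatically when $pq\neq0$. Since $\delta y$ is normal to the world sheet, a nonzero solution of Eq.~\eqref{pert} is not a reparametrization.

\section{Stationary closed strings in 5-dimensional rotating black hole spacetimes}
The Myers-Perry metric with equal angular momenta is
\begin{gather*}
g=-dt^2+\frac{dr^2}{V}+r^2(d\theta^2+\sigma^2+\varpi^2)+\frac{\mu}{r^2}e^2,\qquad V=1-\frac{\mu}{r^2}+\frac{\mu a^2}{r^4},\\
\sigma=\sin^2\theta\,d\phi+\cos^2\theta\,d\psi,\quad \varpi=\sin\theta\cos\theta\,(d\phi-d\psi),\quad e=dt-a\sigma .
\end{gather*}
We assume $\mu>0$, $a\ge0$ and $4a^2\le\mu$, which is the condition for a horizon. Other signs of the two spins follow by reflections.

By a \emph{toroidal string} we mean a solution of Eq.~\eqref{bg} with $x=(t,\phi,\psi)$, with $r$ outside the horizon and $0<\theta<\pi/2$, whose world sheet is tangent to $j_\phi\partial_\phi+j_\psi\partial_\psi$ for integers $(j_\phi,j_\psi)\ne(0,0)$. These are the stationary closed spirals of Ref.~\cite{II1}. We call the string linearly unstable if it has a mode proportional to $e^{-i\omega t+i(k_\phi\phi+k_\psi\psi)}$ with integers $k_\phi,k_\psi$ and $\operatorname{Im}\omega>0$.

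Choose units in which $r=1$ at the string, and from now on write $y=\mu a^2$. Outside the horizon, $y<1$ and $V=1-\mu+y>0$. Put
\begin{gather*}
\gamma=-dt^2+\sigma^2+\mu e^2,\quad \Gamma=\sigma^2-\mu e^2,\quad Z=\cot2\theta,\\
T=\sqrt V dt,\quad W=\sqrt\mu\,(dt-2a\sigma),\quad J=\sigma-\mu ae,\quad \bar J=\sigma+\mu ae .
\end{gather*}
Expansion, together with the Cayley-Hamilton theorem for the last identity, gives
\begin{equation}\label{id}
(1+y)\gamma=J^2-T^2,\quad (1-y)\Gamma=J^2-W^2,\quad V\Gamma\gamma^{-1}\Gamma=(1-y)\Gamma-\mu\gamma .
\end{equation}
We also have $\partial_rg=2(\Gamma+\varpi^2)$ and $\partial_\theta g=4(J\varpi+Z\varpi^2)$ on the Killing directions.

A subscript $i$ on a one-form denotes its value on $\ell_i$. If $\varpi_1=0$, then $J_1^2=T_1^2\neq0$, and the $\theta$ equation forces $\varpi_2=0$. The $r$ equation then reads $\partial_r(r^2V)=0$, which contradicts $y<1$. The same holds with $1$ and $2$ exchanged. We may thus normalize $\varpi_1=1$, $\varpi_2=-1$, allowing either sign for $T_i$. Equation~\eqref{bg} becomes
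\begin{equation}\label{bg2}
T_i^2=J_i^2+1+y,\qquad J_1J_2-W_1W_2=1-y,\qquad 2Z=J_2-J_1 .
\end{equation}

The ingredients of Eq.~\eqref{pert} are
\[
\lambda_{1r}=\sqrt V(\Gamma\ell_1+\varpi),\quad \lambda_{2r}=\sqrt V(\Gamma\ell_2-\varpi),\quad
\lambda_{1\theta}=J+J_2\varpi,\quad \lambda_{2\theta}=-J+J_1\varpi,
\]
and the values of $\frac12\partial_r^2g$, $\frac12\partial_\theta^2g$, $\frac12\partial_r\partial_\theta g$ on $(\ell_1,\ell_2)$. These values are $4\mu e_1e_2$, $-4y$ and $4\mu a(e_2-e_1)$, respectively. With Eqs.~\eqref{id} and \eqref{bg2} we obtain
\begin{gather*}
\alpha_r^2=T_1^2-W_1^2,\qquad \alpha_\theta=T_2,\qquad \alpha_r\alpha_\theta=\sqrt V(\bar J_1+J_2),\\
\beta_r^2=T_2^2-W_2^2,\qquad \beta_\theta=-T_1,\qquad \beta_r\beta_\theta=-\sqrt V(\bar J_2+J_1),\\
\rho_{rr}=-\rho_{\theta\theta}=2W_1W_2,\qquad \rho_{r\theta}=-\alpha_r\alpha_\theta-\beta_r\beta_\theta .
\end{gather*}
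Define
\begin{gather*}
\tau=T_2/T_1,\quad u_i=W_i/T_i,\quad C_1=\alpha_r/T_1,\quad C_2=\beta_r/T_2,\\
U=u_1u_2,\quad C=C_1C_2,\quad \delta=C_1-C_2,
\end{gather*}
so that $C_i^2=1-u_i^2$. After the rescaling $(p,q)\to(T_1p,T_2q)$, Eq.~\eqref{pert} keeps its form, with
\begin{equation}\label{nf}
\alpha=\begin{pmatrix}C_1\\ \tau\end{pmatrix},\quad
\beta=\begin{pmatrix}C_2\\ -1/\tau\end{pmatrix},\quad
\rho=\begin{pmatrix}2U&-\delta\\-\delta&-2U\end{pmatrix}.
\end{equation}
Multiplying its determinant by $\Pi$, we get the dispersion relation
\begin{equation}\label{disp}
\begin{split}
\Delta={}&\Pi^3-\Pi(q^2|\alpha|^2+p^2|\beta|^2)+\big[(\alpha\wedge\beta)^2+\det\rho\big]\Pi\\
&+q^2\alpha^T\!\rho\alpha+p^2\beta^T\!\rho\beta=0 .
\end{split}
\end{equation}

For the modes above, $p$ and $q$ each equal $-\omega/\sqrt V$ plus a real constant, and
\[
p-q=k_\phi D_\phi+k_\psi D_\psi,\qquad D_\phi=\frac{\ell_1^\phi}{T_1}-\frac{\ell_2^\phi}{T_2},\quad D_\psi=\frac{\ell_1^\psi}{T_1}-\frac{\ell_2^\psi}{T_2}.
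\]
We call these values of $p-q$ \emph{admissible}. They form an additive group. The string is linearly unstable if the real sextic $q\mapsto\Delta(D+q,q)$ has a nonreal root for some admissible $D$.

It remains to find the generators and the range of the parameters. Write
\begin{gather*}
h=|\tau|,\quad z=\tau^2,\quad w=1+z,\quad P_1=C_1-\tau C_2,\quad P_2=C_2-\tau C_1,\\
F=\tfrac12(1-U-C),\quad G=\tfrac12(1-U+C),\\
R_0=w-2\tau U,\quad R_1=(1-\tau)^2+2\tau F,\quad R_2=w+2\tau(U+F).
\end{gather*}
Then $F+G=1-U$, and
\begin{equation}\label{elem}
\begin{aligned}
(u_1-u_2)^2&=4FG,& (u_1+u_2)^2&=4(1-F)(1-G),\\
\delta^2&=4F(1-G),& (C_1+C_2)^2&=4G(1-F).
\end{aligned}
\end{equation}

\begin{lem}\label{geom}
Every toroidal string has the following properties.

{\rm(i)} $0<u_i\le1$, and $F,G,R_1,R_2\ge0$.

{\rm(ii)} $GR_1-FR_2=P_1P_2\ge0$ and $\sqrt{GR_1}+\sqrt{FR_2}\le\sqrt{1+U}\,|P_1|$.

{\rm(iii)} If $C\le0$, then $u_1+u_2>\sqrt2$.

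{\rm(iv)} Up to order and signs, $D_\phi$ and $D_\psi$ are
\[
D=\frac{(1+\tau)\sqrt{R_0}-\sqrt{R_1R_2}}{2\tau},\qquad D'=\frac{(1+\tau)\sqrt{R_0}+\sqrt{R_1R_2}}{2\tau}.
\]
\end{lem}
\begin{proof}
Put
\begin{gather*}
\kappa=\frac{1-y}{1+y},\quad S=\frac{2\sqrt y}{1+y},\quad v=\kappa\sqrt{\mu/V},\quad \Omega=\sqrt{\kappa^2+v^2},\\
s_i=J_i/T_i,\quad \Sigma=1-s_1s_2,\quad N=\frac{1+y}{T_1T_2}.
\end{gather*}
Here $\kappa^2+S^2=1$ and $\Omega^2=\kappa^2(1+y)/V$. The horizon condition $4a^2\le\mu$ is equivalent to $\Omega^2\ge1+S$, that is, $v^2\ge S+S^2$.

From $W=vT-SJ$ and Eq.~\eqref{bg2},
\[
u_i=v-Ss_i,\quad 1-s_1^2=N\tau,\quad 1-s_2^2=N/\tau,\quad s_1s_2=U+\kappa N .
\]
In particular $|s_i|<1$ and $u_i>0$. These relations also give
\begin{equation}\label{aux}
\begin{gathered}
vS(s_1+s_2)=v^2-\kappa^2s_1s_2+\kappa N,\\
(s_1-s_2)^2=\Sigma^2-N^2,\qquad Nw/\tau=2\Sigma-\Sigma^2+N^2.
\end{gathered}
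\end{equation}
Since $\bar J=\kappa J+(Sv/\kappa)T$, we have
\[
C_1=\frac{\sqrt V}{T_2}\Big(\kappa s_1+\tau s_2+\frac{Sv}\kappa\Big),\qquad
C_2=\frac{\sqrt V}{T_1}\Big(\kappa s_2+\frac{s_1}\tau+\frac{Sv}\kappa\Big).
\]
Using $1-z=\tau(s_1^2-s_2^2)/N$ and Eq.~\eqref{aux}, we find
\[
P_1=\Omega Y,\qquad P_2=\frac{\kappa(1+U)Y}{\Omega},\qquad Y=\frac{(s_1-s_2)T_2}{\sqrt{1+y}} .
\]
Insert these into $P_1P_2=wC-\tau(C_1^2+C_2^2)$, where $C_1^2+C_2^2=2-2U-S^2(s_1-s_2)^2$. The result is $C=N+\kappa\Sigma$. Hence
\begin{gather*}
2G=(1+\kappa)(\Sigma+N),\qquad 2F=(1-\kappa)(\Sigma-N),\\
R_1=\frac{\tau}{N}(1+U)(\Sigma-N),\qquad R_2=\frac{\tau}{N}(1+U)(\Sigma+N).
\end{gather*}
This proves (i). It also gives $2GR_1=(1+\kappa)(1+U)Y^2$ and $2FR_2=(1-\kappa)(1+U)Y^2$. Thus $(\sqrt{GR_1}+\sqrt{FR_2})^2=(1+S)(1+U)Y^2$, and (ii) follows from $\Omega^2\ge1+S$.

Equation~\eqref{aux} yields $v(u_1+u_2)=v^2+\kappa^2-\kappa C$. For $C\le0$ we get $u_1+u_2\ge v+\kappa^2/v$. If $\kappa^2>1/2$, this is at least $2\kappa>\sqrt2$. Otherwise $v^2\ge S+S^2>\kappa^2$, and monotonicity in $v$ gives $(u_1+u_2)^2\ge(1+S)/S>2$. This proves (iii).

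Finally, $d\phi,d\psi=\sigma+(Z\pm\sqrt{1+Z^2})\varpi$ and $(1+y)\sigma=J+\mu a\,dt$. Equation~\eqref{bg2} gives $4(1+Z^2)=T_1^2R_0$ and
\[
D_{\phi},D_{\psi}=\frac{(1+U)(s_2-s_1)}{2N}\pm\sqrt{1+Z^2}\Big(\frac1{T_1}+\frac1{T_2}\Big).
\]
The square of the first term is $R_1R_2/(4z)$, which proves (iv).
\end{proof}

Two symmetries preserve Eq.~\eqref{disp}, the admissible group and Lemma~\ref{geom}. One reverses the signs of both $C_i$. The other exchanges $1\leftrightarrow2$ and $p\leftrightarrow q$, and sends $\tau\to1/\tau$.

\section{Flat spacetime and Hopf loops as reference cases}
In the flat limit, $U=\delta=0$ and $\Delta=pq(p^2-w)(q^2-w/z)$, so all frequencies are real. The admissible value $D=\sqrt w$ gives a double root at $q=0$. This root corresponds to a displacement of the whole string, and it is the place to look for an instability.

Next consider winding $(1,-1)$ at $\theta=\pi/4$, with $\phi$ and $\psi$ both advancing at the angular velocity $\pm1/(\sqrt2r)$. Restoring $r$, we have
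\[
\tau=1,\qquad \delta=0,\qquad U=\frac{\mu(r\mp\sqrt2a)^2}{r^4V},\qquad D^2=2-2U .
\]
On $p-q=D$, the dispersion relation is
\[
\Pi^3-(4-2U)\Pi^2+(2U-10U^2)\Pi-4U^2(1-U)=0 .
\]
For small $U$, two of its roots are $\Pi=U(1\pm i\sqrt{15})/4+O(U^2)$. At $a=0$ this is the string of Ref.~\cite{HI}, up to a reflection. The variable $x$ of that paper is $V(2\Pi+1-U)/4$, and we recover its roots $\frac14-\frac38s^{-2}\pm\frac{i\sqrt{15}}8s^{-2}+O(s^{-4})$, where $s^2=r^2/\mu$.

\section{Linear instability for all windings and spins}
Put $B=z|\beta|^2=1+zC_2^2$ and
\begin{align*}
m_0&=2U(U+2F)=U(u_1^2+u_2^2+\delta^2),\qquad \Xi=U(C_1-zC_2)-\tau\delta,\\
L&=z[(\alpha\wedge\beta)^2+\det\rho]=(C_1+zC_2)^2-z(4U^2+\delta^2)\\
&=w(C_1^2+zC_2^2)-4zU^2-2z\delta^2,\\
m&=-z\beta^T\!\rho\beta=2U(1-zC_2^2)-2\tau C_2\delta=m_0+2C_2\Xi,\\
n&=z\alpha^T\!\rho\alpha=2zC_1\Xi-z^2m_0 .
\end{align*}
For the uniform modes $p=q$, the values of $\omega^2/V$ are the eigenvalues of $\alpha\alpha^T+\beta\beta^T-\rho$. A negative eigenvalue gives a growing mode. We therefore \emph{assume throughout this section} that this matrix is positive semidefinite. Its first diagonal entry and its determinant give
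\begin{equation}\label{k0}
u_1+u_2\le\sqrt2,\qquad L+n\ge m .
\end{equation}
Then $U\le1/2$. By Lemma~\ref{geom}(iii) we may take $C_1,C_2>0$. It follows that $G>F$ and $G>(1-U)/2$, and Eq.~\eqref{elem} gives $G\ge1-1/\sqrt2$.

The exchange symmetry sends $\Xi$ to $-\Xi/z$. We use it to arrange that \emph{either $0<\tau\le1$, or $\tau<0$ and $\Xi\ge0$}. If $\tau<-1$, then $\Xi=(U+h)\delta-U(z-1)C_2$, so $\delta>0$. We write $x=u_1/u_2$, so that $\delta\ge0$ is equivalent to $x\le1$.

\subsection{Bounds on the parameters}
\begin{lem}\label{bd}
We have $\Xi\ge0$, $m\ge m_0\ge2U^2$ and $FG\le U^2$. Moreover:

{\rm(a)} If $\tau>0$, then $wF\le U^2(1-\tau)^2/G$ and $m\ge1.2\,U(1-z)$.

{\rm(b)} If $\tau<0$, then $F\le U^2w/[G(1+h)^2]$.

{\rm(c)} If $(1+\tau)\delta\le0$, then $F\le U^2/(2+2U)$, $\delta^2\le2U^3$, $|\delta|\le0.84\,U$ and $1/2\le x\le2$.

{\rm(d)} If $h\le1$, then $h|\delta|\le U$.
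\end{lem}
\begin{proof}
If $\tau=1$, then $P_1P_2\ge0$ forces $\delta=F=0$, and all claims are immediate. Let $\tau<1$. Then $R_1,R_2,P_1>0$ and $P_2\ge0$. Squaring the inequality of Lemma~\ref{geom}(ii) gives
\[
2\sqrt{FGR_1R_2}\le2U(w-\tau C)-(1+U)(u_1^2+zu_2^2)\le2U\min(R_1,R_2).
\]
This proves $FG\le U^2$. It also proves (b), since $R_2/R_1\le w/(1+h)^2$ for $\tau<0$.

(a) For $\tau>0$ we get $FR_2\le\eta R_1$ with $\eta=\min(G,U^2/G)\le U$, so $wF\le\eta(1-\tau)^2$. For $\delta\le0$, the bounds on $\Xi$ and $m$ are evident. For $\delta>0$, we have
\[
\delta\le2U(1-\tau)\sqrt{\frac{1-G}{wG}},\qquad \Xi=U(1-\tau)(C_1+\tau C_2)-\tau(1-U)\delta .
\]
Also $C_1+\tau C_2\ge wC_1\ge w\sqrt{1-U}$. Hence $\Xi\ge0$ follows from $4z(1-U)(1-G)/G\le6z\le w^3$.

Next, $C_2^2\le G$ gives $C_2\sqrt{(1-G)/G}\le u_2$, so
\[
m/(2U)\ge1-z+zu_2^2-2\tau(1-\tau)u_2 .
\]
The right side is at least $0.6(1-z)$. For $\tau\ge3/7$, complete the square in $u_2$. For $\tau\le3/7$, the minimum is at $u_2=1$, and $0.4-2\tau+2.6z>0$.

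(c) Lemma~\ref{geom}(ii) implies $\sqrt{GR_1}-\sqrt{FR_2}\ge P_2/\sqrt{1+U}$. Subtracting this from the upper bound on the sum, we obtain
\begin{equation}\label{pc}
\begin{gathered}
|\delta|\sqrt{\frac{(1+U)R_2}{1-G}}\le UP_1+(1+\tau)\delta,\\
P_1=(1-\tau)\sqrt{G(1-F)}+\tfrac12(1+\tau)\delta .
\end{gathered}
\end{equation}
Since $R_2\ge(1-\tau)^2G/2$, in case (c) we find $\delta^2\le U^2(u_1+u_2)^2/(2+2U)$. By Eq.~\eqref{elem}, this gives the bound on $F$.

Using $(u_1+u_2)^2\le\min(2,\,4U+\delta^2/U)$, it also gives
\[
\frac{\delta^2}{U^2}\le\min\Big(\frac1{1+U},\frac{4U}{2+U}\Big)\le\min(0.702,\,2U).
\]
Finally, $x+1/x-2=4FG/U\le2U(1-U)\le1/2$.

(d) The case $\delta\le0$ follows from (c), and the case $\tau,\delta>0$ from $\Xi\ge0$. Let $\tau<0<\delta$. Put $X_1=(1-h)\sqrt{1-G}$ and $X_2=\sqrt{wG}$, so that $R_2=X_1^2+X_2^2$. From Eq.~\eqref{pc} and $(1-F)(1-G)\le1/2$,
\[
\delta\big[\sqrt{(1+U)R_2}-(1+U/2)X_1\big]\le UX_2 .
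\]
The Cauchy-Schwarz inequality gives $\sqrt{(1+U)R_2}\ge\sqrt UX_1+X_2$. So the bracket is at least $hX_2$, provided that
\[
\sqrt{G/(1-G)}\ge1+U/2-\sqrt U .
\]
For $U\ge1/4$, the left side exceeds $0.64$ and the right side is at most $5/8$. For $U\le1/4$, the left side exceeds $1-U$, which suffices.
\end{proof}

\begin{lem}\label{nb}
We have $n<L/4+m/2$. Consequently $L>0.4\,m$.
\end{lem}
\begin{proof}
The consequence follows from Eq.~\eqref{k0}. With $\chi=-\tau\delta/U$, we must show that
\[
\Phi=\frac{L/4+m/2-n}{U}=1+2z^2-z(2C_1^2+C_2^2)-\chi(2zC_1-C_2)+\frac L{4U}
\]
is positive.

\emph{The case $h\le1$.} First, $L>0$. If $zC_1\le C_2$, this follows from $L\ge m-n>0$. Otherwise $\delta>0$, so $C_1^2\ge U$. Together with $C_1^2+C_2^2\ge2U$ and Lemma~\ref{bd}(d), this gives $L\ge w^2U-(4z+2)U^2>0$.

If $2zC_1\le C_2$, then $n<m/2$ and we are done. Otherwise use
\begin{gather*}
\chi\le1,\qquad 2C_1\le2-u_1^2,\qquad L/(4U)\ge L/2,\\
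L\ge w(C_1^2+zC_2^2)-(4z+2)U^2 .
\end{gather*}
With $b=C_2$, these give
\[
\Phi\ge2z^2-3.5z+1.5+b-b^2/8-u_1^2\big[1.5-z/2-(2z+1)b^2\big].
\]
If the bracket is negative, then $b^2>1/3$, and $\Phi>0$ because $2z^2-3.5z+1.5\ge-1/32$. If it is nonnegative, we use $u_1^2\le0.2+b^2$, which follows from $u_1+u_2\le\sqrt2$ and $u_i\le1$. Then
\[
\Phi\ge(2z^2-3.4z+1.2)+\big[b-(1.425-0.9z)b^2+(2z+1)b^4\big].
\]
For $z\le1/2$, the first group is nonnegative and the second is positive.

For $z>1/2$, the first group is at least $-0.245$. The second is at least the increasing function $b-0.975b^2+2b^4$, which exceeds $0.249$ for $b\ge1/3$. If $b<1/3$, Eq.~\eqref{k0} gives $C_1>\sqrt7/3$ and $U<4/9$. Then $h\delta\le U$ implies $z<0.66$ and $b>1/4$. The two groups now exceed $-0.173$ and $0.196$.

\emph{The case $\tau<-1$.} Lemma~\ref{bd}(c) gives
\[
\chi\le0.84h,\qquad C_2\ge C\ge1-U-\frac{U^2}{1+U}\ge\frac13,\qquad L\ge z(4C-4.71U^2).
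\]
Also $2u_1^2+u_2^2\ge2.82U$, and $C/U+1.64U\ge1.48$ for $U\le1/2$. Therefore
\[
\Phi\ge2h^4-1.68h^3-1.52h^2+0.28h+1 .
\]
This polynomial equals $0.08$ at $h=1$ and increases for $h\ge1$.
\end{proof}

\subsection{Bounds on the wave number}
The number $D$ of Lemma~\ref{geom}(iv) is positive and satisfies
\[
\tau D^2-(1+\tau)\sqrt{R_0}\,D+G(w+\tau F)=0 .
\]
Writing $D^2=w-2U-E$, this becomes
\begin{equation}\label{E}
(1-\tau)E=2F(w-\tau G)-(1+\tau)(\sqrt{R_0}-D)^2 .
\end{equation}
For $\tau=1$ we have $E=0$. Put $d=BD^2$. Then
\begin{equation}\label{Ld}
L-d=wf-zQ+EB,\qquad f=U(2-x),\qquad Q=4U^2+2Uu_2^2+2\delta^2 .
\end{equation}
By Lemma~\ref{bd}(c), $f\ge0$.

\begin{lem}\label{up}
If $h\le1$, then $d<L+2.8\,m$. If $\tau<-1$, then $d\le L+2.5\,zm_0$.
\end{lem}
\begin{proof}
Let $h\le1$. At fixed $U$ and $\tau$, the expression for $D$ is at most its value at $F=0$. Thus
\[
-E\le\frac{2U^2(1-z)}{w+\sqrt{w^2-4U^2z}}\le U^2(1-z).
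\]
Lemma~\ref{bd}(d) gives $2z\delta^2=8zUF+8zF^2\le10UF$. Since $2.8m\ge5.6U^2+11.2UF$, we get
\[
L-d+2.8m\ge wf-z(4U^2+2Uu_2^2)-2U^2(1-z)+5.6U^2 .
\]
The right side is affine in $z$ and positive at $z=0$. At $z=1$ it equals $U(4-2x-2u_2^2+1.6U)$. This is positive for $x\le1$. For $1\le x\le2$, put $u_2^2=U/x$; the result is concave in $x$ and positive at both ends.

For $\tau<-1$, Eq.~\eqref{E} gives $E\ge0$, so $d-L\le z(Q-f)$. Here $1/2\le x\le1$ and $F\le U/6$. Therefore
\[
Q-f=2m_0+8F^2+U(2U/x+x-2)\le2m_0+2UF+U^2=2.5\,m_0 .\qedhere
\]
\end{proof}

\begin{lem}\label{low}
If $L\ge8m$, then $L-d+1.6\,m<2.04\sqrt{mL}$.
\end{lem}
\begin{proof}
Let $k=zQ/(2U)$. We have the identities
\begin{gather*}
wf-zQ=f(w-k)-u_1^2k,\\
L=w(w-k-u_1^2)+z(w-2U)(2U+\delta^2/U).
\end{gather*}
Since $0<L\le w^2$ and $w-2U\ge z$, the second gives $w-k\le\sqrt L+u_1^2-2z^2U/w$. Now use $fu_1^2\le U^2$, $f+u_1^2=2U$ and $k\ge z(2U+u_2^2)$ in the first. We obtain
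\[
L-d\le f\sqrt L+\Theta,\qquad \Theta=EB+U^2(1-z-4z^2/w).
\]
Note that $4z^2/w\ge3z-1$. Because $m\le\sqrt{mL/8}$, it suffices to prove one of the following:
\begin{align*}
&\text{(A)}\quad f\le0.96\sqrt m\ \text{ and }\ \Theta\le1.45\,m;\\
&\text{(B)}\quad f\le0.77\sqrt m\ \text{ and }\ \Theta\le1.9\,m .
\end{align*}
The first half of (A) always holds, since $x(2-x)^2\le0.91(1+x^2)$ on $[0,2]$ and $m\ge U^2(x+1/x)$.

For $h\le1$ we have $8m_0\le L\le4G$, that is, $G\ge4U(U+2F)$. This gives $U<0.391$. It also gives $G>0.58$. Indeed, if $G\le0.58$, then $G\ge4U(0.84-U)$, which forces $U<1/4$. But then $F>0.17$ and $G>3/8$, contrary to $FG\le U^2$.

\emph{The case $\tau>0$.} Equation~\eqref{E} and Lemma~\ref{bd}(a) give $EB\le2U^2(1-z)/G$. Hence $\Theta\le1.74\,U(1-z)\le1.45m$, and (A) holds.

\emph{The case $-1\le\tau<0$.} Equation~\eqref{E} gives $E\le(2+h)F$. If $\delta\le0$, then $f\le U$ and $F\le U^2/2$. So $\Theta\le3U^2\le1.5m$, and (B) holds.

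If $\delta>0$, then $m\ge2U(1-zC_2^2)\ge2Uu_2^2$. This gives $f^2/m\le x(2-x)^2/2\le16/27$, and also $m\ge U^2[5.1(1-z)+2z]$. Lemma~\ref{bd}(b) gives $EB\le3U^2/G\le5.2U^2$. Thus $\Theta\le U^2(7.2-4z)\le1.9m$, and (B) holds.

\emph{The case $\tau<-1$.} Here $F\le U/6$, and
\[
0<\sqrt{R_0}-D=\frac{(1+h)^2(2U+F)+FR_2}{(1+h)\sqrt{R_0}+\sqrt{R_1R_2}}\le2U .
\]
To see this, note that the numerator is at most $\frac73U(1+h)^2$. The denominator is at least $1.3(1+h)^2$, because $R_0$, $R_1$, $R_2$ are at least $(1+h)^2$ times $(1+U)/2$, $1-F/2$, $G/2$, respectively.

Equation~\eqref{E} now gives $E\le(2h+1)F+2(h-1)U^2\le(3h-1.5)U^2$. From $\Xi\ge0$ we get $zC_2^2\le C+hC_2\delta/U$, so $zC_2^2\le2C+\delta^2/U^2\le2$ and $B\le3$. Thus $\Theta\le(9h-2.5-4h^2)U^2\le1.3m$, and (A) holds.
\end{proof}

\subsection{The instability theorem}
\begin{thm}\label{main}
Every toroidal string outside a five-dimensional Myers-Perry black hole with equal angular momenta, $\mu>0$ and $4a^2\le\mu$, is linearly unstable.
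\end{thm}
\begin{proof}
If a uniform mode grows, there is nothing to prove. Otherwise the preceding lemmas apply.

If a real sextic $c_0+c_1q+c_2q^2+\cdots$ has only real roots, Newton's inequality~\cite{HLP} states that $c_1^2\ge\frac{12}5c_0c_2$. For an admissible $D_*\neq0$, put $d_*=BD_*^2$. The lowest coefficients of $z\Delta(D_*+q,q)$ are
\[
c_0=-mD_*^2,\qquad c_1=D_*(L-d_*-2m),\qquad c_2=L+n-m-3d_* .
\]
Newton's inequality fails, and the string is unstable, whenever $d_-<d_*<d_+$. Here
\[
d_\pm=M\pm\sqrt K,\qquad M=L+1.6m,\qquad K=2.4m(2L-n)+0.96m^2 .
\]
Lemma~\ref{nb} gives $K>4.2mL-0.24m^2$ and $m/L<5/2$. This leaves two possibilities.

\begin{itemize}
\item \emph{Narrow band}, $m/L\le1/8$. Then $\sqrt K>2.04\sqrt{mL}>5.7m$.
\item \emph{Wide band}, $1/8<m/L<5/2$. On this interval $4.2mL-0.24m^2\ge0.36M^2$. Hence $\sqrt K>0.6M>1.2m$ and $d_+>4d_-$.
\end{itemize}

We claim that $d<d_+$ for a narrow band, and that some admissible $D_*>0$ has $d_*<d_+$ for a wide band. For $h\le1$, Lemma~\ref{up} gives $d<L+2.8m<d_+$ in both cases.

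Let $\tau<-1$. The bounds $C\ge1/3$ and $\delta\le0.42$ give $C_1\le2.2C_2$. Hence $n\le2.2z(m-m_0)-z^2m_0$. If $m\le zm_0/2.2$, Eq.~\eqref{k0} and $m\ge m_0$ yield
\[
K\ge-7.2\,mn\ge7.2\,zm\big[(z+2.2)m_0-2.2m\big]\ge7.2\,z^2m_0^2 .
\]
Then $d\le L+2.5zm_0<d_+$.

If instead $m>zm_0/2.2$, Lemma~\ref{up} gives $d\le L+5.5m$. For a narrow band this is less than $d_+$. For a wide band it is less than $4d_+$. Since $0<D'<D$ for $\tau<-1$, the admissible value $D_*=\min(D',D-D')\le D/2$ has $d_*<d_+$. The claim is proven.

For a narrow band, Lemma~\ref{low} gives $d>d_-$, so $D$ itself is unstable. For a wide band, let $j\ge1$ be the largest integer with $j^2d_*<d_+$. Then $4j^2d_*\ge(j+1)^2d_*\ge d_+>4d_-$. So the admissible value $jD_*$ is unstable.
\end{proof}

\section{Nonlinear instability}
Choose conformal coordinates $\zeta^0\in\mathbb R$ and $\zeta^1\in\mathbb R/2\pi\mathbb Z$ on the stationary world sheet $X_0$, with $t$ a positive multiple of $\zeta^0$. Write a nearby embedding as $X_0+Y$ in the coordinates $(t,r,\theta,\phi,\psi)$, and put $\mathbf Y=(Y,\partial_{\zeta^0}Y)$. Fix $k\ge3$, and let $\|\cdot\|$ be the $H^k\times H^{k-1}$ norm on the circle.

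\begin{thm}\label{nonlin}
For every string of Theorem~\ref{main}, there is an exact Nambu-Goto solution $X_0+Y$ on a half-line $\zeta^0\le\zeta_*$ such that $\|\mathbf Y\|\to0$ exponentially as $\zeta^0\to-\infty$, while $(Y^r,Y^\theta)\not\equiv0$ at $\zeta^0=\zeta_*$. Thus arbitrarily small initial perturbations move the string a fixed distance away from its torus.
\end{thm}
\begin{proof}
We use the standard Lyapunov-Perron construction. The conformal gauge field equation is an autonomous semilinear wave equation,
$\partial_{\zeta^0}\mathbf Y=\mathcal L\mathbf Y+\mathcal N(\mathbf Y)$.
Since $H^{k-1}$ is an algebra, $\mathcal N$ is smooth near zero and vanishes there to second order.

On each Fourier mode, $\mathcal L$ is a $10\times10$ matrix whose Hermitian part is bounded uniformly in the mode. In a Schur triangular form, the strictly triangular part is then uniformly bounded as well. Hence
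\[
\|e^{s\mathcal L}\|\le{\rm const.}\,(1+s)^9e^{\nu_*s}\qquad(s\ge0),
\]
where $\nu_*<\infty$ is the supremum of the real parts of the eigenvalues. Theorem~\ref{main} gives $\nu_*>0$.

Take an eigenvalue with real part $\nu>\nu_*/2$, and a corresponding real linear solution $\mathbf Y_1$. Its $(r,\theta)$ components are nonzero, since otherwise the other components would solve the free wave equation and could not grow exponentially. Consider
\[
\mathbf Y(\zeta^0)=\mathbf Y_1(\zeta^0)+\int_{-\infty}^{\zeta^0}e^{(\zeta^0-s)\mathcal L}\mathcal N(\mathbf Y(s))\,ds .
\]
Because $2\nu>\nu_*$, the right side is a contraction on a ball in the norm $\sup e^{-\nu\zeta^0}\|\mathbf Y\|$, on a sufficiently negative half-line. Its fixed point satisfies $\mathbf Y=\mathbf Y_1+O(e^{2\nu\zeta^0})$. So $(Y^r,Y^\theta)\not\equiv0$ at a suitable time $\zeta_*$, and the world sheet is timelike if $\zeta_*$ is negative enough.

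Each constraint function $g(\partial_iX,\partial_iX)$ is constant along one family of null lines, and it tends to zero uniformly as $\zeta^0\to-\infty$. It therefore vanishes, and $X_0+Y$ solves the Nambu-Goto equation. Its data at earlier and earlier times give the last statement.
\end{proof}

\section{Conclusions}
We have reduced the perturbations of toroidal strings around the equally spinning five-dimensional Myers-Perry black hole to the three-parameter normal form~\eqref{nf}. From it we have proven that all these strings are unstable, linearly and nonlinearly, for every winding and every spin including the extremal value. In particular, none of the local minima of the effective potential of Refs.~\cite{II1,II2} describes a stable closed string in these spacetimes.

The existence of a horizon enters the proof through the inequalities of Lemma~\ref{geom}. Black holes whose two angular momenta differ in magnitude, and stationary strings that do not lie on a flat torus, are not covered.

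\end{document}
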